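\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\Gamma}
\newcommand{\bt}[1]{b_{#1}^{(2)}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newcommand{\gpres}[1]{\langle {#1} \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Incoherence, non-separable subgroups, and virtual specialness for cyclically presented groups of type $\mathfrak{F}$}
\author{Claude}
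\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclically presented group of type $\mathfrak{F}$ has shift extension $E=\pres{t,y}{t^n,y^rt^Ay^{-s}t^{-B}}$. Bogley and Williams proved that $E$ is coherent, subgroup separable and virtually of dimension at most two when $A\equiv B$ mod $n$. We decide coherence and subgroup separability for all $r,s,n$ and all $A,B$ that avoid an explicit finite list of linear congruences. Both properties hold if $rs(r^2-s^2)=0$ or if one of $A,B,A\pm B$ vanishes mod $n$. In the remaining cases that we treat, $E$ is hyperbolic, virtually special and virtually two-dimensional, but it is neither coherent nor subgroup separable. This applies to the Fibonacci groups $F(r,n)$ with $r\geq 3$ and $n>4r$, and to almost all cyclic presentations with relators of length three. The non-separable subgroups come from a general criterion for amalgams of groups with vanishing first $L^2$-Betti number.
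\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $w$ be a word in $x_0,\ldots,x_{n-1}$. The \emph{cyclically presented group} $G_n(w)$ has these generators, and its $n$ relators are obtained from $w$ by repeatedly adding $1$ to all subscripts, modulo $n$. The same operation defines an action of $\Z_n$ on the group, and $G_n(w)\rtimes\Z_n$ is called the \emph{shift extension}. Many of the classical examples, among them the Fibonacci groups $F(r,n)$, the Prishchepov groups~\cite{Pr} and all groups with $w$ of length three, belong to the class $\mathfrak{F}$ of Bogley and Williams~\cite{BW}. By~\cite[Lemma~1]{BW}, the groups of \emph{type} $\mathfrak{F}$ are the kernels of the retractions $t\mapsto t$, $y\mapsto t^f$ of the groups
\begin{equation}\label{eq:E}
E=E(r,n,s,A,B)=\pres{t,y}{t^n,\ y^rt^Ay^{-s}t^{-B}}
\end{equation}
onto $\gpres{t}\cong\Z_n$, where $(r-s)f\equiv B-A$ mod $n$.

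Recall that a group is \emph{coherent} if its finitely generated subgroups are finitely presented, and \emph{subgroup separable} if they are closed in the profinite topology. The main theorem of~\cite{BW} concerns the subclass $\mathfrak{M}$ given by $A\equiv B$ mod $n$. It shows that $E$ is then coherent and subgroup separable, has a finite index subgroup of geometric dimension at most two, and has only metacyclic finite subgroups, and it determines when $E$ is finite. For given $r,s,n$ this covers $n$ of the $n^2$ pairs $(A,B)$. We shall decide the same properties for all but $O(n)$ of the pairs.

\begin{definition}\label{def:generic}
The parameters $(r,n,s,A,B)$ are \emph{degenerate} if $rs(r^2-s^2)=0$ or if one of $A$, $B$, $A-B$, $A+B$ is zero mod $n$. They are \emph{generic} if $rs(r^2-s^2)\neq0$ and $iA+jB\not\equiv0$ mod $n$ for every pair of integers $(i,j)\neq(0,0)$ such that
\[
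\begin{cases}
|i|+|j|\leq 10 & \text{if } r/s\in\{2,1/2\},\\
|i|+|j|\leq 6 & \text{if } r/s\in\{-2,-1/2\},\\
|i|+|j|\leq 3,\ \text{or } i,j\geq0 \text{ and } i+j=4, & \text{otherwise.}
\end{cases}
\]
\end{definition}

Up to sign there are at most $110$ congruences here, and each has $n\cdot(n,i,j)\leq10n$ solutions. So for any $r,s,n$, at most $1100n$ pairs $(A,B)$ are neither degenerate nor generic. In what follows, \emph{special} means compact special in the sense of~\cite{HW}.

\begin{maintheorem}\label{thm:main}
Let $E=E(r,n,s,A,B)$, where $n>0$.
\begin{enumerate}
\item[(a)] If the parameters are degenerate then $E$ is coherent and subgroup separable. It has a finite index subgroup of geometric dimension at most two, except possibly when $A+B\equiv0$ is the only degeneracy.
\item[(b)] If the parameters are generic then:
\begin{itemize}
\item[(i)] $E$ is hyperbolic and virtually special;
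\item[(ii)] each finite subgroup of $E$ is conjugate into $\gpres{t}\cong\Z_n$, each torsion-free subgroup of finite index has geometric dimension two, and $\chi(E)=1/n$;
\item[(iii)] $E$ is not coherent, and if $(n,A,B)=1$ then some finite index subgroup maps onto $\Z$ with a kernel that is finitely generated but not finitely presented;
\item[(iv)] $E$ is not subgroup separable.
\end{itemize}
\end{enumerate}
\end{maintheorem}

The exception in (a) is needed. The Sieradski groups $G_n(x_0x_2x_1^{-1})$ have $A\equiv-B$, and for $n\geq6$ they are fundamental groups of closed aspherical $3$-manifolds. See McDermott~\cite{McD} for the connection between the case $A\equiv-B$ and centrally extended triangle groups, which we use below.

Coherence and subgroup separability are commensurability invariants. A non-elementary virtually special hyperbolic group is linear and large, and its quasiconvex subgroups are separable~\cite{HW}. Theorem~\ref{thm:main} therefore gives the following.

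\begin{maincorollary}\label{cor:G}
Let $G$ be a cyclically presented group of type $\mathfrak{F}$. If its parameters are degenerate then $G$ is coherent and subgroup separable. If they are generic then $G$ is a torsion-free two-dimensional hyperbolic group that is virtually special, residually finite and large, and $G$ is neither coherent nor subgroup separable.
\end{maincorollary}

Thus residual finiteness, the dimension bound and the restriction on finite subgroups extend from $\mathfrak{M}$ to almost all of $\mathfrak{F}$, while coherence and subgroup separability almost always fail.

The group $F(r,n)=G_n(x_0x_1\cdots x_{r-1}x_r^{-1})$ has $s=1$, $A=1$, $B=r$. For $r\geq3$ the integers $i+jr$ arising in Definition~\ref{def:generic} are nonzero, and their only absolute values above $2r+2$ are $3r$, $3r+1$ and $4r$. We obtain:

\begin{corollary}\label{cor:Fib}
Let $r\geq3$, $n\geq2r+3$ and $n\notin\{3r,3r+1,4r\}$. Then $F(r,n)$ is hyperbolic and virtually special, and is neither coherent nor subgroup separable.
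\end{corollary}
\noindent Hyperbolicity was proved for $r\geq3$ and $n\geq6r+1$ by Chalk and Edjvet~\cite{CE}, who also settled it for $r=3$.

The group $G_n(x_0x_kx_l)$ has $(r,s,A,B)=(2,-1,l-2k,k+l)$, and the group $G_n(x_0x_hx_k^{-1})$ has $(r,s,A,B)=(2,1,k-h,k)$. Hence:

\begin{corollary}\label{cor:three}
The following groups are virtually special, and are neither coherent nor subgroup separable:
\begin{enumerate}
\item[(a)] $G_n(x_0x_kx_l)$, if $i(l-2k)+j(k+l)\not\equiv0$ mod $n$ for $0<|i|+|j|\leq6$;
\item[(b)] $G_n(x_0x_hx_k^{-1})$, if $i(k-h)+jk\not\equiv0$ mod $n$ for $0<|i|+|j|\leq10$.
\end{enumerate}
\end{corollary}
\noindent Examples are $G_n(x_0x_1x_4)$ for $n>30$ and $G_n(x_0x_1x_6^{-1})$ for $n>60$. These presentations satisfy $T(6)$, and the hyperbolicity of the groups is covered by the classification of Chinyere and Williams~\cite{CW}.

Two further parts of Theorem~\ref{thm:main}(b) are close to earlier work. Part~(ii) is an asphericity statement of the kind proved in~\cite{Pr,Sp}. Also, Fisher, Linton and S\'anchez-Peralta~\cite{FLS} have shown that a finitely generated virtually RFRS group of dimension two is coherent if and only if its second $L^2$-Betti number vanishes. Once (i) and (ii) are known, their theorem gives another proof of incoherence. It does not give the map onto $\Z$ in (iii), or part (iv). For these we show that certain \emph{first} $L^2$-Betti numbers vanish, and for (iv) we prove the following criterion.

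\begin{maintheorem}\label{thm:amalgam}
Let $\G=P\ast_CP'$ be a virtually special hyperbolic group, where $C$ is infinite, quasiconvex, and of infinite index in both $P$ and $P'$. If $\bt1(P)=\bt1(P')=0$ then $\G$ is not subgroup separable.
\end{maintheorem}
\noindent Sun~\cite{Sun} proved the corresponding statement for geometrically finite amalgams of hyperbolic $3$-manifold groups. We follow his plan of gluing fibres along two edges at different rates, with Kielak's fibring theorem~\cite{Ki} in place of $3$-manifold theory.

When $r$ and $s$ are not both zero we use the following notation:
\begin{equation}\label{eq:notation}
\left.
\begin{aligned}
&\rho=r/(r,s),\quad \sigma=s/(r,s),\quad e=(n,A,B),\quad m=n/e,\\
&H=\gpres{u}\cong\Z,\quad K=\gpres{v}\cong\Z_m,\\
&a=u^{\rho},\quad b=v^{A/e},\quad c=u^{-\sigma},\quad d=v^{-B/e},\\
&M=\pres{u,v}{v^m,\ abcd},\\
&p=cd,\quad q=bc,\quad W=\gpres{p,q}\leq M.
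\end{aligned}
\quad\right\}
\end{equation}
Thus $H=\gpres{a,c}$ and $K=\gpres{b,d}$, and $b^id^j=1$ in $K$ if and only if $iA-jB\equiv0$ mod $n$. Commutators are $[g,h]=g^{-1}h^{-1}gh$.

Section~\ref{sec:E} deals with degenerate parameters and reduces parts (i) and (ii) of Theorem~\ref{thm:main}(b) to a statement about $M$. That statement is proved in Section~\ref{sec:M} by means of CAT(0) complexes of squares and of triangles. In Section~\ref{sec:L2} we split a finite index subgroup of $M$ along a wall with stabilizer $W$. The fact that $W$ has rank only two forces the first $L^2$-Betti numbers to vanish, and (iii) follows. Section~\ref{sec:LERF} contains the proofs of Theorem~\ref{thm:amalgam} and of (iv), and ends with the parameters that we leave undecided.

\section{The Structure of the Group $E$}\label{sec:E}

The group $E$ is obtained from $M$ by adjoining roots to $v$ and $u$:
\begin{equation}\label{eq:split}
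E\cong\gpres{t}\ast_{t^e=v}E_1,\qquad E_1=M\ast_{u=y^{(r,s)}}\gpres{y}.
\end{equation}
Here the orders of $t$ and $y$ are $e$ and $(r,s)$ times the orders of $v$ and $u$ in $M$.

We use three combination theorems. An amalgam of coherent groups over a cyclic subgroup is coherent~\cite{KS}. An amalgam of subgroup separable groups over a finite subgroup is subgroup separable~\cite{AG}. An amalgam of two finitely generated virtually free groups over a cyclic subgroup is subgroup separable~\cite{AT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $r=s=0$ then $E$ is the free product of $\Z$ and a finite cyclic group, and the claims are clear. Otherwise one of $a,b,c,d$ is trivial, or $a=c^{\pm1}$, or $b=d^{\pm1}$. In each case except $b=d$, the group $M$ is virtually free:
\begin{itemize}
\item If one of $a,b,c,d$ is trivial then $M$ is cyclic.
\item If $a=c^{-1}$ then $aba^{-1}=d^{-1}$. So $b$ and $d$ have the same order in $M$ and each generates the image of $K$. This finite subgroup is then normal, with cyclic quotient.
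\item If $a=c$, put $z=ab$. The relation becomes $z^2=d^{-1}b$, so $M$ is an amalgam of two finite cyclic groups.
\item If $b=d^{-1}$ then $M=\gpres{u}\rtimes K$, by~\cite[Section~2]{BW}.
\end{itemize}
In these cases $E$ is coherent and subgroup separable by~(\ref{eq:split}). It is residually finite with finitely many conjugacy classes of finite subgroups, so it has a torsion-free subgroup of finite index. This subgroup is the fundamental group of a graph of free groups, and so has geometric dimension at most two.

Now let $b=d$ and $a\neq c$. The relation reads $(ab)^2=\zeta$, where $\zeta=ac^{-1}=u^{\rho+\sigma}$. Since $u$ and $ab$ generate $M$, the element $\zeta$ is central in $M$, and $M/\gpres{\zeta}$ is the triangle group of type $(|\rho+\sigma|,m,2)$. So $M$ is virtually cyclic, or is virtually a central extension of a closed orientable surface group by a cyclic group. Hence $M$ is coherent, and so is $E$.

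A central extension of this kind is the quotient of the fundamental group of a circle bundle by a central cyclic subgroup. Circle bundle groups are subgroup separable~\cite{Sc}, and this property passes to quotients by finitely generated normal subgroups. Therefore $M/\gpres{\zeta^j}$ is subgroup separable for each $j\geq1$. Now $\zeta$ is central in $E_1$, and $E_1/\gpres{\zeta^j}$ is an amalgam of $M/\gpres{\zeta^j}$ with a finite group, so it too is subgroup separable. Every subgroup $S\leq E_1$ equals $\bigcap_{j\geq1}S\gpres{\zeta^j}$. It follows that $E_1$ is subgroup separable, and hence so is $E$.
\end{proof}

For generic parameters we use two $2$-complexes on which $M$ acts, freely on edges and on $2$-cells. The square complex $X$ has vertex set $M/H\sqcup M/K$. For each $g\in M$ it has an edge, also called $g$, joining $gH$ to $gK$, and a square with consecutive sides
\[ g,\qquad ga,\qquad gab=gp^{-1},\qquad gabc=gaq.\]
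The corners of this square are labelled $a,b,c,d$ in order. Joining the midpoints of opposite sides of all squares gives a copy of the Cayley graph of $M$ with respect to $\{p,q\}$, mapping to $X$. Its components are the \emph{walls} of $X$. They correspond to the cosets $gW$, and the wall through the edge $1$ has stabilizer $W$.

The complex $\Delta$ has vertex set $M/K$. For each $g\in M$ it has an edge from $gK$ to $guK$, and a $2$-cell with $|\rho|+|\sigma|$ sides, attached along the path that spells $abcd$ starting from $g$.

\begin{lemma}\label{lem:two}
Suppose that $H$ and $K$ embed in $M$. Then $X$ is contractible if and only if $\Delta$ is contractible.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $H\ast K\rightarrow M$. It acts freely on the Bass--Serre trees of $H\ast K$ viewed as a free product and as an HNN extension of $K$. The quotients are the $1$-skeleta of $X$ and $\Delta$, so both have fundamental group $R$. In both complexes the $2$-cells are attached along conjugates of $abcd$, one for each element of $M$. So both are simply connected, and both have second homology equal to the kernel of the resulting map $\Z M\rightarrow R^{\mathrm{ab}}$.
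\end{proof}

\begin{theorem}[Geometry of $M$]\label{thm:M}
Suppose that the parameters are generic. Then:
\begin{enumerate}
\item[(a)] $H$ and $K$ embed in $M$, the complexes $X$ and $\Delta$ are contractible, and each finite subgroup of $M$ is conjugate into $K$;
\item[(b)] $M$ is hyperbolic and virtually special, and $H$ is almost malnormal in $M$;
\item[(c)] $W$ is free with basis $p,q$ and is quasiconvex in $M$.
\end{enumerate}
\end{theorem}

We prove this in the next section. Here and later we use a theorem of Groves and Manning~\cite[Theorems~A and~D]{GM}. Let a hyperbolic group act cocompactly on a CAT(0) cube complex, for instance a tree. Then the vertex stabilizers are quasiconvex if and only if the hyperplane stabilizers are. If the cell stabilizers are quasiconvex and virtually special, then the group is virtually special.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)(i),(ii)]
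Since $H$ is cyclic and almost malnormal in $M$, and $K$ is finite, the amalgams~(\ref{eq:split}) are hyperbolic by~\cite[Corollaries~2 and~3]{KM}. Their edge groups are cyclic, hence quasiconvex, so they are virtually special by~\cite{GM}. A finite subgroup of $E$ is conjugate into a vertex group, and hence into $\gpres{t}$, which has order $em=n$.

Torsion-free subgroups of $M$ act freely on $\Delta$, and counting orbits of cells gives $\chi(M)=1/m-1+1=1/m$. So $\chi(E)=1/n-1/m+1/m=1/n$. A torsion-free subgroup of finite index in $E$ splits as a graph of groups with vertex groups of geometric dimension at most two and free edge groups, so its geometric dimension is at most two. It is infinite and has positive Euler characteristic, so it is not free.
\end{proof}

\section{Nonpositive Curvature and the Group $M$}\label{sec:M}

In this section we prove Theorem~\ref{thm:M}. Replacing $(a,b,c,d)$ by $(c,d,a,b)$ preserves genericity and inverts $p$ and $q$, so we may assume $|\rho|>|\sigma|$.

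The group $M$ is the fundamental group of a complex of groups with one square, one edge and vertex groups $H$ and $K$. If $|\rho|+|\sigma|=3$ it is also the fundamental group of one with one equilateral triangle, one edge and vertex group $K$. All other local groups are trivial. By~\cite[III.$\mathcal{C}$.4.17]{BH}, if the vertex links of the local developments have no cycle shorter than $2\pi$, then the vertex groups embed in $M$ and the development ($X$ or $\Delta$, respectively) is CAT(0). Every finite subgroup of $M$ then fixes a point, and so is conjugate into $K$.

\begin{proof}[Proof of Theorem~\ref{thm:M} when $|\rho|+|\sigma|\geq4$]
The links for the square are the Cayley graphs of $H$ on $\{a,c\}$ and of $K$ on $\{b,d\}$. By genericity both have girth at least four. So $X$ is CAT(0), and (a) follows using Lemma~\ref{lem:two}.

Consider a diagram of least area over $X$ that is a topological disc with boundary length $l$. Around an interior vertex the corner labels spell a cyclically reduced word that is trivial in $H$ or in $K$, so the vertex has degree at least four. Call a vertex \emph{marked} if it lies on the boundary or has degree at least five. Euler's formula gives
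\[\sum_{x\ \mathrm{interior}}(\deg x-4)+\sum_{x\ \mathrm{boundary}}(\deg x-2)=l-4,\]
in which all summands are nonnegative. Hence the degrees of the marked vertices add up to at most $5l+2l=7l$.

We claim that every unmarked $K$-vertex has a marked neighbour. Its label is a word of length four in $b,d$. By genericity this word is either a commutator or, up to inversion, a positive word involving both letters. In both cases it contains $(db)^{\pm1}$ as a cyclic subword. In the relator, $d$ is followed by $a$ and $b$ is preceded by $a$. So the edge between these two corners leads to an $H$-vertex whose label contains $a^{\pm2}$. Since $|\rho|>|\sigma|$, no reduced word of length four containing $a^{\pm2}$ is trivial in $H$. This proves the claim.

There are thus at most $7l$ unmarked $K$-vertices. Each square has a corner at a $K$-vertex, so the area is at most $7l+4\cdot7l$. The relative Dehn function of $M$ with respect to $\{H,K\}$ is therefore linear, that is, $M$ is hyperbolic relative to $\{H,K\}$. By~\cite[Proposition~2.36 and Corollary~2.41]{Os}, $H$ is almost malnormal and $M$ is hyperbolic. The cell stabilizers of $X$ are cyclic, so by~\cite{GM} the group $M$ is virtually special and the hyperplane stabilizer $W$ is quasiconvex. A hyperplane of a CAT(0) square complex is a tree, so $p,q$ is a free basis of $W$.
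\end{proof}

For the rest of the section let $|\rho|=2$ and $|\sigma|=1$. Then $H=\gpres{c}$ and $a=c^{2\varepsilon}$, where $\varepsilon=1$ if $r=-2s$ and $\varepsilon=-1$ if $r=2s$. Orient the edges of $\Delta$ from $gK$ to $gcK$. The link $\Lambda$ of the vertex $K$ has two vertices for each $k\in K$, namely $k^+$ for the edge going to $kcK$, and $k^-$ for the edge coming from $kc^{-1}K$. Reading the corners of $c^{2\varepsilon}bcd$, its edges are
\[
\begin{array}{llll}
\varepsilon=1: & k^-\sim k^+, & k^-\sim(kb)^+, & k^-\sim(kd)^+;\\
\varepsilon=-1: & k^-\sim k^+, & k^+\sim(kb)^+, & k^-\sim(kd)^-.
\end{array}
\]
We label them $1,b,d$ respectively. Distances in $\Lambda$ are counted in edges, so distance three is an angle of $\pi$.

Define $\widetilde\Lambda$ by the same rules with $K$ replaced by the free abelian group $\Z^2$ on $b,d$, and write $(i,j)$ for $b^id^j$. For $\varepsilon=1$ this graph is the hexagonal tiling. For $\varepsilon=-1$ it consists of horizontal lines of $+$ vertices and vertical lines of $-$ vertices, joined by an edge at each lattice point, and it has girth eight. The graph $\Lambda$ is the quotient of $\widetilde\Lambda$ by a lattice whose nonzero vectors have $\ell^1$-norm at least $\ell$, where $\ell=7$ if $\varepsilon=1$ and $\ell=11$ if $\varepsilon=-1$. An edge changes the coordinates by at most one in this norm, so cycles of length less than $\ell$ lift to cycles. Thus $\Lambda$ has girth six or eight, and $\Delta$ is CAT(0).

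Each vertex of a cycle $\gamma$ in the cubic graph $\Lambda$ has a third neighbour. Call $\gamma$ \emph{good} if these neighbours lie outside $\gamma$, and those of distinct vertices of $\gamma$ are at distance at least three from each other. We then call them the \emph{tips} of $\gamma$, and write $N(\gamma)$ for $\gamma$ together with its tips. The \emph{type} of a tip is the $K$-orbit of the oriented edge leading from it to $\gamma$. There are six possible types.

\begin{lemma}\label{lem:cycles}
There is a finite family of good cycles in $\Lambda$ such that:
\begin{enumerate}
\item[(a)] the six types occur equally often among their tips;
\item[(b)] for any vertices $\xi,\eta$ of $\Lambda$ at distance at least three, some $K$-translate $\gamma$ of a member of the family has $\xi\in\gamma$ and $\eta\notin N(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the \emph{width} of a subset of $\widetilde\Lambda$ be the $\ell^1$-diameter of its set of coordinates. A set of width less than $\ell$ embeds in $\Lambda$. A set of width at most $\ell-3$ is at distance at least three from its other translates by the lattice.

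For $\varepsilon=1$ the family consists of the hexagon
\begin{equation}\label{eq:hex}
\gamma_1:\quad (0,0)^-,\ (0,0)^+,\ (0,-1)^-,\ (1,-1)^+,\ (1,-1)^-,\ (1,0)^+.
\end{equation}
Its tips are $(0,1)^+$, $(-1,0)^-$, $(0,-1)^+$, $(1,-2)^-$, $(2,-1)^+$, $(1,0)^-$, one of each type, and $N(\gamma_1)$ has width four.

For $\varepsilon=-1$ the family is $\{\gamma_1,\gamma_3\}$, where $\gamma_k$ is the cycle with vertices $(i,j)^+$ and $(j,i)^-$ for $0\leq i\leq k$ and $j\in\{0,k\}$. Its tips are
\[(-1,j)^+,\quad (k+1,j)^+,\quad (j,-1)^-,\quad (j,k+1)^-,\quad (j,i)^+,\quad (i,j)^-\]
for $0<i<k$ and $j\in\{0,k\}$. The six entries of this list are the six types, so each type occurs four times in the family. The set $N(\gamma_k)$ has width $2k+2\leq8$.

In each case the listed tips are at mutual distance at least three in $\widetilde\Lambda$. By the width bounds the cycles are good in $\Lambda$, and (a) holds.

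For (b), let $\gamma_1'$ be the translate of $\gamma_1$ by $(1,0)$ if $\varepsilon=1$, and by $(1,1)$ if $\varepsilon=-1$. The two cycles share an edge that joins a $+$ vertex to a $-$ vertex. In $\widetilde\Lambda$ the set $N(\gamma_1)\cap N(\gamma_1')$ consists of the ends of this edge and their neighbours. The same holds in $\Lambda$, since $N(\gamma_1)\cup N(\gamma_1')$ has width at most six. After translating, $\xi$ is an end of the shared edge, and then $\eta$ is missing from $N(\gamma_1)$ or from $N(\gamma_1')$.
\end{proof}

The proof of the next lemma uses Ashcroft's method~\cite{Ash} of gluing $\pi$-separated cutsets of links; Lemma~\ref{lem:cycles}(a) solves the gluing equations.

\begin{lemma}\label{lem:special}
The group $M$ is hyperbolic and virtually special.
\end{lemma}

\begin{proof}
The action on $\Delta$ is proper and cocompact, so $M$ is hyperbolic unless $\Delta$ contains a flat plane~\cite[III.H.1.5]{BH}. Each vertex of such a plane gives a $6$-cycle in $\Lambda$, so $\varepsilon=1$, and the corner labels at the vertex read $1,b,d,1,b,d$ either clockwise or anticlockwise. Passing from the start of an edge to its end changes the labels on both sides of the edge by the permutation $1\mapsto b\mapsto d\mapsto1$. Hence adjacent vertices are read in opposite senses. This cannot hold for all three sides of a triangle, so $M$ is hyperbolic.

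Next we construct separating trees. Number the sides of the triangles $1,2,3$ equivariantly. Each edge of $\Delta$ lies in three triangles, once with each number. A tip determines an end of an edge of $\Delta$ together with a triangle containing that edge, which we call \emph{inner}. Its type records the number of the side and whether the end is initial or terminal. By Lemma~\ref{lem:cycles}(a) we can match all the tips of the family in pairs $(k^+,l^-)$ with equal side numbers.

Form a finite graph with a vertex for each cycle of the family, and an edge labelled $kcl^{-1}$ for each pair, running from the cycle of $k^+$ to the cycle of $l^-$. Let $T$ be the universal cover of a component. Map $T$ to the $1$-skeleton of $\Delta$, sending the end of a based path with label $g$ to $gK$. If this vertex of $T$ lies over $\gamma$, then its edges leave $gK$ through the tips of $g\gamma$. They make angles of at least $\pi$, so $T$ embeds as a convex subtree of $\Delta$. The fundamental group $J$ of the component acts cocompactly on $T$, so it is a quasiconvex subgroup of $M$.

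Let $O$ be a small open neighbourhood of $T$. Near a vertex of $T$, call a point of $O\setminus T$ \emph{inner} if its direction lies in $g\gamma$ or on an edge from $g\gamma$ to a tip, and \emph{outer} otherwise. The two ends of an edge of $T$ select the same inner triangle, so this extends to a $J$-invariant partition of $O\setminus T$ into two open sets. Since $H_1(\Delta)=0$, the Mayer--Vietoris sequence shows that distinct components of $O\setminus T$ lie in distinct components of $\Delta\setminus T$. So the partition extends to $\Delta\setminus T$, and it induces a partition of $\partial\Delta\setminus\partial T$ into two $J$-invariant open sets.

Every geodesic line $\lambda$ in $\Delta$ passes, at some point, from the inner to the outer side of a translate of one of these trees. Indeed, if $\lambda$ crosses the interior of an edge from one triangle to another, choose a tree containing that edge for which the first triangle is inner; this is possible because all types occur. Otherwise $\lambda$ lies in the $1$-skeleton, and we apply Lemma~\ref{lem:cycles}(b) to its two directions at a vertex. The distance to the tree is a convex function on $\lambda$, so it tends to infinity in both directions. Hence one endpoint of $\lambda$ is inner and the other is outer.

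Thus any two points of $\partial M$ are separated by the limit set of a quasiconvex codimension-one subgroup. By~\cite[Theorem~1.4]{BeW}, $M$ acts properly and cocompactly on a CAT(0) cube complex, and by~\cite{Ag13} it is virtually special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M} when $|\rho|+|\sigma|=3$]
The triangles with vertices $c^iK$, $c^{i+1}K$, $c^{i+2}K$ form a strip on which $c$ acts as a glide reflection. Its centre line $\lambda$ is a local geodesic, hence a geodesic. So $H$ embeds in $M$, and (a) follows from Lemma~\ref{lem:two}.

The lines parallel to $\lambda$ form a bounded CAT(0) space, in which $\lambda$ is an isolated fixed point of $c$. Fixed sets are convex, so $\lambda$ is the only fixed point and must be the circumcentre. Hence the stabilizer in $M$ of the pair of endpoints of $\lambda$ preserves $\lambda$. It then permutes the edges crossed by $\lambda$, which form one $H$-orbit. Since $M$ acts freely on edges, this stabilizer is $H$. So $H$ is a maximal virtually cyclic subgroup of the hyperbolic group $M$, and is almost malnormal. With Lemma~\ref{lem:special} this proves (b).

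For (c), note that an element $g=kcl^{-1}$ with $k,l\in K$ gives an edge from $K$ to $gK$ that leaves through $k^+$ and arrives through the $g$-translate of $l^-$. The elements $p=cd$ and $q=bc$ have this form. Using the relator, so do the following:
\[
\begin{array}{ll}
\varepsilon=1: & p^{-2}=d^{-1}cb,\qquad q^{-2}=dcb^{-1},\\
& (qp)^{-1}=bd^{-1}c\,db^{-1},\qquad (qp)^2=b^2d^{-1}c\,d^2b^{-1};\\[3pt]
\varepsilon=-1: & qp=b^2cd^2,\qquad p^{-1}q=d^{-1}cd^{-1},\qquad pq^{-1}=b^{-1}cb^{-1}.
\end{array}
\]
Build a complex $Y$ from a wedge of two loops $p,q$ by adding, for each listed element in turn, a new loop and a triangle. The other two sides of the triangles are the paths $p\cdot p$, $q\cdot q$, $q\cdot p$, $(qp)^{-1}\cdot(qp)^{-1}$ if $\varepsilon=1$, and $q\cdot p$, $p^{-1}\cdot q$, $p\cdot q^{-1}$ if $\varepsilon=-1$. Then $Y$ collapses onto the wedge, and the displayed equations define a simplicial map $\widetilde Y\rightarrow\Delta$ that is equivariant for $\pi_1Y\rightarrow W$.

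The same equations show that the link of the vertex of $Y$ embeds in $\Lambda$. For $\varepsilon=1$ its image is the hexagon~(\ref{eq:hex}) with the six edges to its tips. For $\varepsilon=-1$ its image is the union of all edges that meet the path $(1,0)^+,(0,0)^+,(0,0)^-,(0,-1)^-$, which is a tree of diameter five. In both cases a reduced path in $\Lambda$ that leaves the image and returns to it has length at least three, because the hexagon is good or because the girth is eight. So $\widetilde Y\rightarrow\Delta$ is locally an isometric embedding, and hence is an isometric embedding~\cite[II.4.14]{BH}. This proves (c).
\end{proof}

\section{$L^2$-Betti Numbers and Incoherence}\label{sec:L2}

We shall use the following facts about a virtually special hyperbolic group $\G$. Its quasiconvex subgroups are separable, and if $\G$ is special they are retracts of finite index subgroups~\cite{HW},\cite[Theorem~1.3]{CDW}. It is virtually RFRS~\cite{Ag08}. If it is torsion-free then it satisfies the strong Atiyah conjecture~\cite{Sch}. This means that the division closure $\D(\G)$ of $\Q\G$ in the algebra $\U(\G)$ of affiliated operators is a division ring. We then have $\bt{i}(S)=\dim_{\D(\G)}H_i(S;\D(\G))$ for every $S\leq\G$, so these numbers are integers when finite. See~\cite{Lu} for the general theory.

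Throughout this section the parameters are generic.

\begin{lemma}\label{lem:L}
The subgroup $W$ lies in a torsion-free subgroup $L$ of finite index in $M$.
\end{lemma}

\begin{proof}
Let $M_0$ be a torsion-free normal subgroup of finite index $k$ in $M$. Put $W_1=W\cap M_0$ and $W_2=[W_1,W_1]W_1^k$. Then $W_2$ has finite index in $W$, so it is separable in $M$. Hence $M$ has a normal subgroup $N\leq M_0$ of finite index with $N\cap W\leq W_2$. Let $L=NW$.

Suppose that an element of $Nw$, where $w\in W$, has prime order $j$. Then $j$ divides $k$, $w\notin W_1$ and $w^j\in W_2$. The group $\gpres{w}W_1$ is free, so its map onto $\gpres{w}W_1/W_1\cong\Z_j$ lifts to $\Z_{j^2}$. The lift kills $W_2$ but not $w^j$, a contradiction.
\end{proof}

\begin{theorem}[Splitting and Vanishing]\label{thm:vanish}
We have $\bt1(M)=0$. Moreover, $M$ has a finite index subgroup $L_0=P\ast_CP'$, where $C$ is quasiconvex and free of rank three, and $\bt1(P)=\bt1(P')=0$.
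\end{theorem}

\begin{proof}
\emph{Step 1: the splitting.} Take $L$ from Lemma~\ref{lem:L}. Then $a\notin L$, since otherwise $L$ would contain the nontrivial torsion element $b=a^{-1}p^{-1}$. The $L$-translates of the wall through the edge $1$ cross exactly the edges $g\in L$. Since $g$ and $ga$ cannot both lie in $L$, no square is crossed twice. By Theorem~\ref{thm:M}(c), these translates are therefore disjoint embedded trees.

Let $X'$ be the subcomplex left after deleting the open edges and squares that they cross. Then $X$ is a graph of spaces, with these trees as edge spaces and the components of $X'$ as vertex spaces. Since $X$ is contractible, the underlying graph $\mathcal{T}$ is a tree and the components of $X'$ are acyclic.

The group $L$ is transitive on the edges of $\mathcal{T}$, and one edge has stabilizer $W$. The two $H$-vertices of a square are diagonally opposite, so $p$ and $q$ both reverse this edge. In particular $L$ is transitive on the vertices of $\mathcal{T}$. Let $L_0$ be the subgroup of index two in $L$ that preserves the two classes of the bipartition of $\mathcal{T}$. Then $L_0=P\ast_CP'$, where $P$ is the stabilizer of a component of $X'$, $P'=pPp^{-1}$, and $C$ has index two in $W$. So $C$ is quasiconvex and free of rank three.

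\emph{Step 2: $\bt2(P)\leq\bt2(L)-1$.} The group $L$ acts freely on the edges and squares of $X$, and its vertex stabilizers are trivial or infinite cyclic. These stabilizers have no homology in positive degrees with coefficients in $\D(L)$. So the cellular chain complex of $X$ computes $H_*(L;\D(L))$. Hence $\bt2(L)$ is the von Neumann $L$-dimension of the Hilbert space $\mathcal{Z}$ of square-summable $2$-cycles on $X$. The chain complex of $X'$ is induced from that of the component stabilized by $P$. So in the same way $\bt2(P)$ is the $L$-dimension of the closed subspace $\mathcal{Z}'\leq\mathcal{Z}$ of cycles supported on $X'$.

Now $\bt2(L)\geq\chi(L)>0$, so $\mathcal{Z}\neq0$. The space $\mathcal{Z}$ is invariant under all of $M$, which is transitive on squares. Therefore some member of $\mathcal{Z}$ is nonzero on a deleted square, and $\mathcal{Z}'\neq\mathcal{Z}$. Von Neumann dimension is faithful, so $\bt2(P)<\bt2(L)$. Both numbers are integers, and the inequality follows.

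\emph{Step 3: the homology of $C$ dies.} With coefficients in $\D=\D(L_0)$ we have the Mayer--Vietoris sequence
\[H_2(P)\oplus H_2(P')\rightarrow H_2(L_0)\xrightarrow{\ \partial\ }H_1(C)\rightarrow H_1(P)\oplus H_1(P')\rightarrow H_1(L_0).\]
By Step 2 the rank of $\partial$ is at least $2\bt2(L)-2\bt2(P)\geq2$. But $H_1(C;\D)$ has dimension two, so $\partial$ is onto. Hence the map $H_1(C;\D)\rightarrow H_1(L_0;\D)$ is zero, and $H_1(P;\D)\oplus H_1(P';\D)$ embeds in $H_1(L_0;\D)$. It remains only to prove that $\bt1(M)=0$.

\emph{Step 4: from $C$ to $M$.} We use the fact, exploited by Peterson and Thom~\cite{PT}, that the subgroup on which an $L^2$-cocycle vanishes is close to malnormal. Write $\U=\U(M)$, let $I_S$ be the augmentation ideal of a group $S$, and put $V=\U\otimes_{\Z M}I_M$. The formula
\[g\cdot\xi=g\xi+1\otimes(g-1)\]
defines an affine action of $M$ on $V$. If $g$ has infinite order then $1-g$ is invertible in $\U$, so $g$ has the unique fixed point $\xi_g=(1-g)^{-1}\otimes(g-1)$.

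For nontrivial $g,h\in C$, the difference $\xi_g-\xi_h$ comes from an element of $\ker(\D\otimes_{\Z C}I_C\rightarrow\D)=H_1(C;\D)$, so it is zero by Step 3. Thus $C$ fixes a point $\xi\in V$. Let $S$ be the stabilizer of $\xi$ in $M$. Uniqueness of fixed points shows that
\begin{equation}\label{eq:rule}
\text{if $g\in S$ has infinite order and $hgh^{-1}\in S$, then $h\in S$.}
\end{equation}
In particular $W\leq S$. Using $q=bc=a^{-1}d^{-1}$, $b^{-1}a^{-1}=cd$ and $[a,c]=[b,d]=1$, we find
\[[q,p]=c^{-1}b^{-1}\cdot d^{-1}c^{-1}\cdot a^{-1}d^{-1}\cdot cd=c^{-1}d^{-1}(b^{-1}a^{-1})c^{-1}d^{-1}cd=[c,d]^2.\]
So $[c,d]$ commutes with the element $[q,p]\in W$ of infinite order, and lies in $S$ by~(\ref{eq:rule}). Since $[c,d]=(dpd^{-1})^{-1}p$, we get $dpd^{-1}\in S$, and then $d\in S$ by~(\ref{eq:rule}). Therefore $S$ contains $c=pd^{-1}$, $b=qc^{-1}$ and $a$, so $S=M$.

Thus $1\otimes(g-1)=(1-g)\xi$ for all $g\in M$, and $V=\U\xi$. The multiplication map $V\rightarrow\U$ sends $\xi$ to $-1$, so it is injective. Its kernel is $H_1(M;\U)$, and hence $\bt1(M)=0$.
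\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)(iii)]
Kielak~\cite{Ki} proved that an infinite finitely generated virtually RFRS group with $\bt1=0$ has a finite index subgroup that maps onto $\Z$ with finitely generated kernel. Let $M_1\leq M$ be such a subgroup, which we may take to be torsion-free, and let $N$ be the kernel. Since $N$ has dimension at most two, a finite presentation for $N$ would make $H_*(N;\Q)$ finite dimensional. The Wang sequence would then give $\chi(M_1)=0$, contrary to $\chi(M)=1/m$. So $M$ is not coherent, and neither is $E$.

If $(n,A,B)=1$ then $E=M\ast_H\gpres{y}$. Infinite cyclic groups are $L^2$-acyclic, so $\bt1(E)=0$, and the same argument applies to $E$ itself.
\end{proof}

\section{Non-Separable Subgroups}\label{sec:LERF}

Say that a homomorphism from a finitely generated group $S$ to $\Z$ is \emph{fibred} if it is nonzero and has finitely generated kernel. We need three results.
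\begin{enumerate}
\item[(F1)] A nonzero $\psi:S\rightarrow\Z$ is fibred if and only if $H_1$ of $S$ vanishes with coefficients in both Novikov rings $\widehat{\Q S}^{\pm\psi}$ (Sikorav; see~\cite{Ki}). If $\psi$ is fibred and $\omega:S\rightarrow\Z$ is any homomorphism, then $k\psi+\omega$ is fibred for all large $k$~\cite{BNS}.
\item[(F2)] Let $\G_0$ be a finitely generated RFRS group, and let $C_*$ be a chain complex of finitely generated free $\Q\G_0$-modules with $H_i(\D(\G_0)\otimes C_*)=0$ for $i\leq1$. Then there are a finite index subgroup $\G_1$ and an open set $U\subseteq H^1(\G_1;\R)$ with the following properties: $U$ is invariant under nonzero scalars, its closure contains $H^1(\G_0;\R)$, and $H_i(\widehat{\Q\G_1}^{\psi}\otimes_{\Q\G_1}C_*)=0$ for all $i\leq1$ and $\psi\in U$~\cite[Theorem~5.2]{Ki}.
\item[(F3)] If $C$ is a quasiconvex subgroup of infinite index in a non-elementary torsion-free hyperbolic group, then there is an element $g\neq1$ such that $\gpres{C,g}=C\ast\gpres{g}$ is quasiconvex~\cite[Theorem~1]{Ar}.
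\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
\emph{Step 1: fibring both factors at once.} The groups $P$ and $P'$ are quasiconvex by~\cite{GM}, hence hyperbolic. Choose a special RFRS subgroup $\G_0$ of finite index in $\G$ that retracts onto an infinite cyclic subgroup of $C$. Take free resolutions of $\Q$ of finite type over $\Q P$ and $\Q P'$, induce them to $\G$, and let $C_*$ be their direct sum, viewed over $\Q\G_0$. Then $H_i(\D(\G_0)\otimes C_*)$ is a finite sum of terms $H_i(S;\D(\G_0))$, where each $S$ has finite index in a conjugate of $P$ or $P'$. It therefore vanishes for $i\leq1$.

Apply (F2), and let $P_1,P_1',C_1$ be the intersections of $P,P',C$ with $\G_1$. Some character of $\G_0$ is nonzero on $C_1$, so $U$ contains a character $\psi:\G_1\rightarrow\Z$ that is nonzero on $C_1$. Taking the summand of $C_*$ that belongs to the double coset $\G_1P$ gives $H_1(P_1;\widehat{\Q\G_1}^{\pm\psi})=0$. Restriction of supports shows that $\widehat{\Q P_1}^{\pm\psi}$ is a direct summand of $\widehat{\Q\G_1}^{\pm\psi}$ as a $P_1$-module. So $\psi$ is fibred on $P_1$ by (F1), and likewise on $P_1'$. Note that $\gpres{P_1,P_1'}=P_1\ast_{C_1}P_1'$.

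\emph{Step 2: a second edge.} Apply (F3) to $C_1\leq P_1$ to get $g\in P_1$. The subgroup
\[J=C_1\ast gC_1g^{-1}\ast\gpres{g^2}\]
has index two in $C_1\ast\gpres{g}$, so it is quasiconvex in the special group $\G_1$. Hence $J$ is a retract of a finite index subgroup $Q\leq P_1$, and by separability we may assume $g\notin Q$. Composing with the retraction, we obtain $\omega:Q\rightarrow\Z$ with
\[\omega(x)=0,\qquad\omega(gxg^{-1})=\psi(x)\qquad(x\in C_1).\]
In the same way we find $h\in P_1'$ and a finite index subgroup $Q'\leq P_1'$ that contains $C_1$ and $hC_1h^{-1}$ but not $h$.

Put $R=\gpres{Q,Q'}=Q\ast_{C_1}Q'$, $\tau=gh^{-1}$ and $\Pi=\gpres{R,\tau}$. We claim that
\begin{equation}\label{eq:HNN}
\Pi=\pres{R,\tau}{\tau(hxh^{-1})\tau^{-1}=gxg^{-1}\ \ (x\in C_1)}.
\end{equation}
The right hand side is the fundamental group of a graph of groups with vertex groups $Q,Q'$ and two edges. A reduced loop of positive length based at $Q$ maps to an alternating product of elements of $P_1$ and $P_1'$ that begins and ends in $P_1$. Each factor other than the first and last lies in one of the sets
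\[Q\setminus C_1,\qquad g^{-1}Qg\setminus C_1,\qquad Qg,\qquad g^{-1}Q,\]
or in one of their analogues for $Q'$ and $h$. None of these sets meets $C_1$. So the product is nontrivial in $P_1\ast_{C_1}P_1'$, which proves~(\ref{eq:HNN}).

\emph{Step 3: the subgroup.} By (F1) there is $k\geq2$ such that $k\psi+\omega$ is fibred on $Q$. This map agrees on $C_1$ with the fibred map $k\psi$ on $Q'$, so together they define $\Phi:R\rightarrow\Z$. Since $\Phi(C_1)\neq0$, the kernel of $\Phi$ acts cocompactly on the Bass--Serre tree of $R$. Its vertex stabilizers are finitely generated, so $\ker\Phi$ is finitely generated. Hence so is $S=\gpres{\ker\Phi,\tau}$.

Let $\psi(C_1)=\mu\Z$, choose $x\in C_1$ with $\psi(x)=\mu$, and put
\[x_1=hxh^{-1},\qquad x_2=gxg^{-1}=\tau x_1\tau^{-1},\qquad z=x_2x_1^{-1},\qquad w=[\tau z\tau^{-1},z].\]
Then $\Phi(x_1)=k\mu$, $\Phi(x_2)=(k+1)\mu$ and $\Phi(z)=\mu$. By~(\ref{eq:HNN}), the map $\Phi$ extends to a homomorphism from $\Pi$ to the Baumslag--Solitar group
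\[\pres{\alpha,\tau}{\tau\alpha^{k\mu}\tau^{-1}=\alpha^{(k+1)\mu}},\]
where $\Z$ is identified with $\gpres{\alpha}$. The image of $S$ is $\gpres{\tau}$. The image of $w$ is $[\tau\alpha^{\mu}\tau^{-1},\alpha^{\mu}]$, which is nontrivial by Britton's lemma and has exponent sum zero in $\tau$. So $w\notin S$.

\emph{Step 4: $S$ is not separable.} Let $\Pi_1$ be a subgroup of finite index in $\Pi$ that contains $S$. Then $R\cap\Pi_1$ contains $\ker\Phi$, so $Z=R/(R\cap\Pi_1)$ is a finite cyclic group. Identify $Z$ with the set of right cosets of $\Pi_1$ that meet $R$. Since $\tau\in\Pi_1$, we have $x_1^j\in\Pi_1$ if and only if $x_2^j\in\Pi_1$. So $x_1$ and $x_2$ have the same order in $Z$, and generate the same subgroup $Z_0$. In $Z$ we have $x_1=z^k$ and $x_2=z^{k+1}$, so $Z_0=\gpres{z}$.

Right multiplication by $\tau$ takes $\Pi_1x_2^j$ to $\Pi_1x_1^j$, so it preserves $Z_0$ and acts on it as an automorphism. Right multiplication by $z$ is a translation of $Z_0$. Therefore $\tau z\tau^{-1}$ also acts on $Z_0$ as a translation, and $w$ acts trivially. In particular $w\in\Pi_1$. Thus $S$ is not separable in $\Pi$, and so it is not separable in $\G$.
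\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)(iv)]
Consider the subgroup $L_0=P\ast_CP'$ of Theorem~\ref{thm:vanish}. Since $\bt1(C)=2$ and $\bt1(P)=\bt1(P')=0$, the group $C$ has infinite index in both factors. By Theorem~\ref{thm:amalgam}, $L_0$ is not subgroup separable. Since $L_0\leq E$, neither is $E$.
\end{proof}

Theorem~\ref{thm:main} is not a complete classification, because it leaves out the parameters that are neither degenerate nor generic. Both kinds of behaviour occur among them.

\begin{example}[Parameters that are neither degenerate nor generic]
The group $F(2,n)$ has $(r,s,A,B)=(2,1,1,2)$, so $2A-B\equiv0$. For even $n\geq8$ it is the fundamental group of a closed hyperbolic $3$-manifold~\cite{HKM}, and so is coherent~\cite{Sc73} and subgroup separable~\cite{Ag13}. Hence ``generic'' cannot be weakened to ``not degenerate'' in Theorem~\ref{thm:main}(b). On the other hand, $G_8(x_0x_1x_3)$ has $2B\equiv0$ and is virtually $F_4\times F_4$~\cite[Example~3]{BW}. It has neither property, and it is not hyperbolic.
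\end{example}

Sections~\ref{sec:L2} and~\ref{sec:LERF} use genericity only through the conclusions of Theorem~\ref{thm:M} and the fact that $b\neq1$. So incoherence and the failure of subgroup separability will follow for any further non-degenerate parameters for which those conclusions can be established. We do not know whether coherence and subgroup separability are equivalent throughout the class $\mathfrak{F}$.

\end{document}
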